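\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\mathbf x}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\title[Sums of four 4-full numbers]
{A Positive Proportion of Integers Are Not Sums of Four 4-Full Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

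\begin{document}

\begin{abstract}
We show that the positive integers which are not sums of at most four
4-full numbers have positive lower density.  This settles the infinitude
question in Erd\H{o}s Problem \#940 for $r=4$.  More precisely, there are
residue classes on which the mean number of representations is arbitrarily
small.  Representations whose summands have square product are excluded by
Hilbert reciprocity.  The others are made rare by a set of primes on which
many quadratic characters are simultaneously biased.  We also show that $4$
is the last exponent with this property: for $r\geq5$, the mean number of
representations by $r$ $r$-full numbers is bounded away from zero, uniformly
over all residue classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_r$ be the set of $r$-full numbers, that is, of positive integers in
which every prime factor occurs with exponent at least $r$.  In particular
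$1\in\F_r$.  Erd\H{o}s Problem \#940 \cite{Bloom}, which goes back to
\cite[p.~33]{Erdos}, contains two questions for each $r\geq3$.  Are there
infinitely many positive integers that are not sums of at most $r$ elements
of $\F_r$?  Do the integers that are such sums have density zero?

The number of $r$-tuples from $\F_r$ with sum at most $X$ is asymptotic to
a large multiple of $X$, so even the first question is not answered by
counting.  Beyer de Ryke \cite{BdR} recently answered it for $r=3$, by
carrying out the count in a well-chosen residue class.  He notes that his
argument does not cover $r\geq4$, and to our knowledge no further case was
known.  Here we settle the case $r=4$, and we show that a deficit of this
strength occurs for no larger $r$.

Write $R_r(n)$ for the number of $(m_1,\ldots,m_r)\in\F_r^r$ with
$m_1+\cdots+m_r=n$.  The mean of $R_r$ on the class $a\pmod M$ is
\[
 \mu_r(a,M)=\lim_{X\to\infty}\frac MX
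 \sum_{\substack{n\leq X\\ n\equiv a\ (\mathrm{mod}\ M)}}R_r(n).
\]
The limit exists by Proposition~\ref{prop:mean}.

\begin{theorem}\label{thm:main}
Given $\varepsilon>0$, one can find a residue class $a\pmod M$ with
$\mu_4(a,M)\leq\varepsilon$.  Hence $\F_4+\F_4+\F_4+\F_4$ has upper
relative density at most $\varepsilon$ in that class.
\end{theorem}

\begin{corollary}\label{cor:density}
The positive integers that are not sums of at most four 4-full numbers form
a set of positive lower natural density.
\end{corollary}

\begin{proof}
Choose a class with $\mu_4(a,M)\leq1/2$.  At least $(1/2+o(1))X/M$ of its
members $n\leq X$ have $R_4(n)=0$.  By \eqref{eq:count} below, only
$O(X^{3/4})$ integers up to $X$ are sums of three or fewer 4-full numbers.
\end{proof}

The proof in \cite{BdR} shows that $\mu_3(a,M)$ takes arbitrarily small
values with $(a,M)=1$.  Our second result explains why that statement does
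not carry over, and where the phenomenon ends.

\begin{theorem}\label{thm:limit}
For each $r\geq4$ there is a constant $\kappa_r>0$ with the following
property.  If $r\geq5$, then $\mu_r(a,M)\geq\kappa_r$ for all $a$ and $M$.
If $r=4$, the same inequality holds whenever $(a,M)=1$.
\end{theorem}

Thus, for $r\geq3$,
\[
 \inf_{a,M}\mu_r(a,M)=0\quad\Longleftrightarrow\quad r\in\{3,4\}.
\]

A sum of four 4-full numbers is a value of one of infinitely many forms
\[
 F_{\bd}(\bx)=d_1x_1^4+d_2x_2^4+d_3x_3^4+d_4x_4^4.
\]
Put $\Delta=d_1d_2d_3d_4$.  A prime $p\nmid2\Delta$ which divides $n$
exactly once multiplies the expected number of representations of $n$ by
$F_{\bd}$ by about $1+t_p/p$, where $t_p$ is a sum of $21$ numbers of
modulus one.  Ghidelli \cite{Ghidelli} used primes with $t_p<0$ to find
long gaps between the values of a single diagonal quartic form.  He had to
exclude a family of exceptional forms, for which there are no such primes.
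These forms occur in our problem, the simplest being
\[
 x_1^4+x_2^4+2^6x_3^4+2^6x_4^4.
\]
So no supply of primes lowers the densities of all the $F_{\bd}$ at once.
The completely split primes, which do this in the cubic case, are here the
worst choice: they have $t_p\geq17$.

Our main arithmetic input is an obstruction that removes some of the forms
altogether.  Suppose that $n\equiv8\pmod{16}$, and that every odd prime
factor of $\Delta$ divides $n$ exactly once.  If $F_{\bd}$ represents $n$,
then the definite quadratic form $\sum d_iz_i^2$ is isotropic at every
finite place.  By Hilbert reciprocity, $\Delta$ cannot then be a square.
We are therefore free to use primes which greatly favour the forms with
square $\Delta$, and these include all of Ghidelli's exceptional forms.

\paragraph*{Outline of the paper.}
For $q\equiv3\pmod4$, the number $t_q$ is the Legendre symbol $(c/q)$,
where $c$ is the squarefree part of $\Delta$.  Given a large $y$, we
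construct a set $Q$ of such primes, with reciprocal sum about $T=y^{3/4}$,
for which $\sum_{q\in Q}(c/q)/q$ is large and negative whenever
$1<c\leq y$.  It is at most $1$ for $y<c\leq Y$, where $Y=e^{100T}$.

The primes of $Q$ multiply the densities of the forms with $c=1$ by about
$e^T$.  To remove these forms we also put all primes up to $Y$ into the
modulus.  This has a cost of its own, because it multiplies the densities
of a second family of forms by as much as $(\log Y)^2\asymp T^2$.  The
members of that family with $c>y$ have total weight $O(y^{-8/5})$.  The
argument closes because $T^2y^{-8/5}\to0$, and so it is essential that $Q$
can be built with $T$ substantially smaller than $y$.

Section~2 describes the forms and their weights, and Section~3 proves the
reciprocity obstruction.  The local densities are estimated in Section~4
and related to $\mu_r(a,M)$ in Section~5.  Theorem~\ref{thm:main} is proved
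in Section~6 and Theorem~\ref{thm:limit} in Section~7.  Implied constants
are absolute unless a subscript indicates otherwise.

We do not answer the first question of Erd\H{o}s for any $r\geq5$, nor the
second for any $r$.

\section{Full numbers and their canonical parts}

Let $\C_r$ be the set of positive integers in which every prime factor has
exponent between $r+1$ and $2r-1$.  The numbers $0,r+1,\ldots,2r-1$ are the
least elements of $\{0\}\cup\{r,r+1,\ldots\}$ in the various classes modulo
$r$.  Hence every $m\in\F_r$ can be written in exactly one way as
\[
 m=dx^r,\qquad d\in\C_r,\quad x\in\N=\{1,2,\ldots\},
\]
and every such product lies in $\F_r$.  This is the standard decomposition
used in \cite{BdR}.  We have
\begin{equation}\label{eq:euler}
 \sum_{d\in\C_r}d^{-\sigma}
 =\prod_p\Bigl(1+\sum_{e=r+1}^{2r-1}p^{-e\sigma}\Bigr)<\infty
 \qquad\Bigl(\sigma>\frac1{r+1}\Bigr).
\end{equation}
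The choice $\sigma=1/r$ gives
\begin{equation}\label{eq:count}
 \#(\F_r\cap[1,X])\leq\sum_{d\in\C_r}(X/d)^{1/r}\ll_rX^{1/r}.
\end{equation}
For $\bd\in\C_r^r$ we write
\[
 F_{\bd}(\bx)=d_1x_1^r+\cdots+d_rx_r^r,
 \qquad \Delta=\Delta(\bd)=d_1\cdots d_r.
\]

Now take $r=4$, and abbreviate $\C_4$ to $\C$.  Thus
$v_p(d)\in\{0,5,6,7\}$ for $d\in\C$.  The natural weight of $\bd$ is
$\Delta^{-1/4}$.  Our local estimates lose a factor $\Delta^{1/100}$, so we
work with $\Delta^{-6/25}$ instead.  From \eqref{eq:euler} with
$\sigma=11/50$,
\begin{equation}\label{eq:tail}
 \sum_{\substack{\bd\in\C^4\\ \Delta\geq z}}\Delta^{-6/25}\ll z^{-1/50}
 \qquad(z\geq1).
\end{equation}

Let $c=c(\bd)$ be the squarefree integer for which $\Delta/c$ is a square.
For $1\leq i<j\leq4$, with $k,l$ the two remaining indices, put
\[
 A_{ij}=4d_id_j^3d_k^2d_l^2,
\]
and let $b=b(\bd)\leq6$ be the number of pairs $i<j$ for which $A_{ij}$ is
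a fourth power.  The forms with $b\geq1$ make up the second family
mentioned in the outline.

\begin{lemma}\label{lem:special}
If $c(\bd)>2$, then $b(\bd)\leq2$.  Moreover, for $y\geq2$,
\[
 \sum_{\substack{\bd\in\C^4\\ b(\bd)\geq1,\ c(\bd)>y}}\Delta^{-6/25}
 \ll y^{-8/5}.
\]
\end{lemma}

\begin{proof}
Suppose $c>2$.  Let $p$ be any odd prime factor of $c$, and put
$e_i=v_p(d_i)$, so that $e_1+e_2+e_3+e_4$ is odd.  If $A_{ij}$ is a fourth
power, then
\[
 e_i-e_j+2(e_k+e_l)\equiv0\pmod4.
\]
It follows that $e_i+e_j$ is even, and therefore that
\begin{equation}\label{eq:valuations}
 e_k+e_l\equiv1\pmod2,\qquad e_i-e_j\equiv2\pmod4.
\end{equation}
Exactly three of the four exponents have the same parity.  These three lie
in at most two classes modulo $4$, so at most two pairs satisfy the second
congruence in \eqref{eq:valuations}.  Hence $b\leq2$.

Since the exponents belong to $\{0,5,6,7\}$, \eqref{eq:valuations} also
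gives $e_k+e_l\geq5$ and $e_i+e_j\geq6$.  So every $\bd$ in the sum has the
property that, for each odd prime $p$, the exponent $v_p(\Delta)$ is either
even or at least $11$.  The sum of $c^{8/5}\Delta^{-6/25}$ over all $\bd$
with this property is an Euler product.  Its factor at $2$ is finite, and
its factor at an odd prime $p$ is
\[
 1+O\bigl(p^{-36/25}+p^{8/5-66/25}\bigr)=1+O(p^{-26/25}).
\]
The product converges, and the estimate follows because $(c/y)^{8/5}>1$
when $c>y$.
\end{proof}

\section{A reciprocity obstruction}

The following lemma disposes of the forms with $c(\bd)=1$.  Its proof uses
both the positivity of the summands and the fact that they are 4-full.

\begin{lemma}\label{lem:reciprocity}
Let $\bd\in\C^4$ and $\bx\in\N^4$, and put $n=F_{\bd}(\bx)$.  Suppose that
$n\equiv8\pmod{16}$, and that $p\Vert n$ for every odd prime $p\mid\Delta$.
Then $\Delta$ is not a square.
\end{lemma}

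\begin{proof}
We first check that the quadratic form $G(\mathbf z)=\sum d_iz_i^2$ is
isotropic over every $\Q_p$.  If $p\nmid2\Delta$, then $G$ has a
non-trivial zero modulo $p$, and this zero lifts by Hensel's lemma.

Let $p\mid2\Delta$.  The four summands $m_i=d_ix_i^4$ are 4-full and
$p^4\nmid n$, so $p\nmid m_j$ for some $j$.  The $p$-adic unit $1-n/m_j$ is
congruent to $1$ modulo $p$, and to $1$ modulo $8$ if $p=2$.  It is
therefore equal to $u^2$ for some $u\in\Z_p^\times$.  Put $z_j=ux_j^2$, and
$z_i=x_i^2$ for $i\neq j$.  Then $\mathbf z\neq\mathbf0$ and
\[
 G(\mathbf z)=n+m_j(u^2-1)=0.
\]

Assume now that $\Delta$ is a square, and put $A=d_1d_2$ and $B=d_1d_3$.
Then $d_1G$ is equivalent over $\Q$ to
\[
 z_1^2+Az_2^2+Bz_3^2+ABz_4^2,
\]
the norm form of the quaternion algebra $(-A,-B)$.  This form is isotropic
at a place $v$ exactly when the Hilbert symbol $(-A,-B)_v$ is $1$.  Hence
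$(-A,-B)_p=1$ for all primes $p$, whereas $(-A,-B)_\infty=-1$.  This
contradicts the product formula \cite[Chapter~III, Theorem~3]{Serre}.
\end{proof}

\section{Quartic-character estimates}

For any $r\geq2$ and $\bd\in\C_r^r$, define the local density
\[
 \rho(\bd;a,M)=M^{1-r}\,\#\{\bx\in(\Z/M\Z)^r:F_{\bd}(\bx)\equiv a\pmod M\}.
\]
By the Chinese remainder theorem, it is multiplicative in $M$.

\begin{lemma}\label{lem:lift}
Let $p\nmid r$ be prime, put $I=\{i:p\nmid d_i\}$ and $s=\#I$, and let
$N^*$ be the number of non-zero vectors $(x_i)\in\Fp^I$ with
$\sum_{i\in I}d_ix_i^r=a$.  Then
\[
 \rho(\bd;a,p^j)\geq p^{1-s}N^*\qquad(j\geq1),
\]
with equality if $j=2$ and $p\Vert a$.
\end{lemma}

\begin{proof}
There are $p^{r-s}N^*$ solutions modulo $p$ having $p\nmid x_i$ for some
$i\in I$.  Each is non-singular, and so has $p^{(j-1)(r-1)}$ lifts to a
solution modulo $p^j$.  Together they contribute $p^{1-s}N^*$ to the
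density.  If instead $p\mid x_i$ for all $i\in I$, then
$p^2\mid F_{\bd}(\bx)$, which is impossible for a solution when $j=2$ and
$p\Vert a$.
\end{proof}

For the rest of this section $r=4$ and $p$ is odd.  By
Lemma~\ref{lem:lift}, the density $\rho(\bd;a,p^2)$ is the same for all $a$
with $p\Vert a$.  We call it $\rho_p(\bd)$.

We need some facts about quartic residues, for which we refer to
\cite[Chapter~9]{IR}.  A Gaussian integer is primary if it is congruent to
$1$ modulo $2+2\sqrt{-1}$.  Every ideal of odd norm has exactly one primary
generator.  The letter $\varpi$ will denote a primary prime.  For
$m\in\N$, $h\in\{0,2\}$ and primary $\alpha$, put
\[
 \psi_{m,h}(\alpha)=\leg m\alpha_{\!4}\Bigl(\frac\alpha{|\alpha|}\Bigr)^h,
\]
where the quartic residue symbol is $0$ unless $m$ and $\alpha$ are
coprime.  This function is completely multiplicative in $\alpha$, and
$\psi_{m,h}(\overline\alpha)=\overline{\psi_{m,h}(\alpha)}$.  By quartic
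reciprocity and its supplements, $\psi_{m,0}(\alpha)$ depends only on
$\alpha$ modulo $16m$.

For $2\leq j\leq4$ put $B_j=d_1d_jd_k^3d_l^3$, where
$\{j,k,l\}=\{2,3,4\}$, and define
\[
 \Psi_{\bd}=\sum_{i<j}\psi_{A_{ij},0}+\sum_{j=2}^4\psi_{B_j,0}
 +\psi_{\Delta^3,2}.
\]
The next lemma is the classical evaluation by Gauss sums \cite{Weil};
compare \cite{Ghidelli}.

\begin{lemma}\label{lem:local}
We always have $\rho_p(\bd)\leq4$.  If $p\nmid\Delta$, then
\[
 \rho_p(\bd)=1+\frac{p-1}{p^2}\,t_p(\bd)-\frac1{p^3},
 \qquad\text{where}\qquad
 t_p(\bd)=\leg\Delta p+\sum_{|\varpi|^2=p}\Psi_{\bd}(\varpi).
\]
The last sum is empty for $p\equiv3\pmod4$.  In particular, for
$p\nmid\Delta$,
\begin{equation}\label{eq:exp}
 |t_p(\bd)|\leq21,\qquad
 \rho_p(\bd)\leq\exp\Bigl(\frac{t_p(\bd)}p+\frac{21}{p^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:lift} we have $N^*=0$ if $s=0$.  Otherwise, fixing $s-1$
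variables leaves at most four values for the last, so $N^*\leq4p^{s-1}$.
This proves the first assertion.

Let $p\nmid\Delta$.  Write $e_p$ for the standard additive character of
$\Fp$, and put $S(u)=\sum_{x\in\Fp}e_p(ux^4)$.  Orthogonality gives
\[
 N^*+1=p^3+\frac1p\sum_{u\neq0}\prod_{i=1}^4S(d_iu).
\]
Since $\rho_p(\bd)=p^{-3}N^*$, we must show that the sum over $u$ equals
$(p-1)p^2t_p(\bd)$.

If $p\equiv3\pmod4$, then $x^4$ and $x^2$ take the same values with the
same multiplicities.  Hence $S(u)=(u/p)S(1)$ and $S(1)^2=-p$, which gives
the claim.

Let $p=|\varpi|^2\equiv1\pmod4$, and let $\chi=(\cdot/\varpi)_4$, viewed as
a character of $\Fp^\times$.  With $\tau_e=\sum_{x\neq0}\chi^e(x)e_p(x)$,
we have $S(u)=\sum_{e=1}^3\chi^{-e}(u)\tau_e$.  Therefore
\[
 \frac1{(p-1)p^2}\sum_{u\neq0}\prod_{i=1}^4S(d_iu)
 =\sum_{\substack{\mathbf e\in\{1,2,3\}^4\\ 4\mid e_1+e_2+e_3+e_4}}
 p^{-2}\prod_{i=1}^4\chi^{-e_i}(d_i)\tau_{e_i}.
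\]
The Gauss sums satisfy
\[
 \tau_2^2=p,\qquad \tau_1\tau_3=\chi(-1)p,\qquad \tau_1^4=p\varpi^2;
\]
see \cite[Chapter~9, \S9]{IR}.  Also $\chi(-1)=\chi(4)$, because
$-4=(1+\sqrt{-1})^4$.  There are $21$ vectors $\mathbf e$.  The vector
$(2,2,2,2)$ contributes $(\Delta/p)$.  The twelve permutations of
$(3,1,2,2)$ contribute the six numbers $\chi(A_{ij})$ and their conjugates.
The six permutations of $(3,3,1,1)$ contribute the three numbers
$\chi(B_j)$ and their conjugates.  Finally, $(1,1,1,1)$ and $(3,3,3,3)$
contribute $\chi(\Delta^3)\varpi^2/p$ and its conjugate.  The total is
$(\Delta/p)+\Psi_{\bd}(\varpi)+\Psi_{\bd}(\overline\varpi)$, as required.
\end{proof}

We shall multiply these densities over all odd $p\leq Y$, and we need a
bound that is uniform in both $Y$ and $\bd$.  Only an upper bound is
required, so zeros of $L$-functions play no part.

\begin{lemma}\label{lem:characters}
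Let $Y\geq3$, $m\in\N$ and $h\in\{0,2\}$.  If $h=2$, or if $m$ is not a
fourth power, then
\[
 \re\sum_{|\varpi|^2\leq Y}\frac{\psi_{m,h}(\varpi)}{|\varpi|^2}
 \leq\log\log(16m)+O(1).
\]
In the remaining case the left side is at most $\log\log Y+O(1)$.  If $m$
is not a square, then also
\[
 \sum_{2<p\leq Y}\frac1p\leg mp\leq\log\log(16m)+O(1).
\]
\end{lemma}

\begin{proof}
The bound $\log\log Y+O(1)$ follows from Mertens' theorem for the primes
$p\equiv1\pmod4$.  Suppose that $h=2$ or that $m$ is not a fourth power,
and put $f=16m$.  Comparison with an integral over the disc shows that, for
$x\geq1$ and any class $\alpha_0$ modulo $f$,
\[
 \sum_{\substack{0<|\alpha|^2\leq x\\ \alpha\equiv\alpha_0\ (\mathrm{mod}\ f)}}
 \Bigl(\frac\alpha{|\alpha|}\Bigr)^h
 =\mathbf1_{h=0}\,\frac{\pi x}{f^2}+O(x^{1/2}).
\]
If $h=0$, the real number $m^{1/4}$ is irrational, so adjoining it to
$\Q(\sqrt{-1})$ gives a proper extension.  Infinitely many primes fail to
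split completely in this extension.  Hence $\psi_{m,0}$ is a non-trivial
character of the group of primary invertible classes modulo $f$, and the
main terms cancel when we sum over these classes.  In both cases we obtain
\[
 \sum_{\substack{\alpha\text{ primary}\\ |\alpha|^2\leq x}}
 \psi_{m,h}(\alpha)\ll f^2x^{1/2}.
\]

Put $\sigma=1+1/\log Y$ and
$L=\sum_\alpha\psi_{m,h}(\alpha)|\alpha|^{-2\sigma}$, the sum being over
primary $\alpha$.  The terms with $|\alpha|^2\leq f^4$ trivially contribute
$O(\log f)$, and the others contribute $O(1)$ by partial summation.  On the
other hand, the Euler product gives
\[
 \log|L|=\re\sum_{|\varpi|^2\leq Y}
 \frac{\psi_{m,h}(\varpi)}{|\varpi|^2}+O(1),
\]
since $\sum_{p\leq Y}(p^{-1}-p^{-\sigma})$ and $\sum_{p>Y}p^{-\sigma}$ are
bounded.  The first assertion follows.

For the last assertion, apply the same argument to the Jacobi symbol
$(m/n)$ on odd $n\in\N$.  It is a non-principal Dirichlet character modulo
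$4m$, so its partial sums are $O(m)$.
\end{proof}

\begin{proposition}\label{prop:small}
If $\bd\in\C^4$ and $\Delta$ is not a square, then for all $Y\geq3$,
\[
 \prod_{2<p\leq Y}\rho_p(\bd)\ll\Delta^{1/100}(\log Y)^{b(\bd)}.
\]
\end{proposition}

\begin{proof}
Let $\omega(\Delta)$ be the number of prime factors of $\Delta$, counted
without multiplicity.  By Lemma~\ref{lem:local}, the product is
\[
 \ll4^{\omega(\Delta)}
 \exp\Bigl(\sum_{p\leq Y,\ p\nmid2\Delta}\frac{t_p(\bd)}p\Bigr).
\]
The integers $A_{ij}$, $B_j$ and $\Delta^3$ have the same odd prime factors
as $\Delta$, so $\Psi_{\bd}(\varpi)=0$ when $\varpi\mid\Delta$.  The primes
$\varpi$ of degree two have $\sum|\varpi|^{-2}\ll1$.  The sum in the
exponent is therefore
\[
 \sum_{2<p\leq Y}\frac1p\leg\Delta p
 +\re\sum_{|\varpi|^2\leq Y}\frac{\Psi_{\bd}(\varpi)}{|\varpi|^2}+O(1).
\]
This consists of eleven sums of the kind treated in
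Lemma~\ref{lem:characters}, each with $m\leq4\Delta^3$.  No $B_j$ is a
fourth power, since $B_j/\Delta$ is a square.  Hence $b(\bd)$ of the sums
are at most $\log\log Y+O(1)$, and all the others are at most
$\log\log(64\Delta^3)+O(1)$.  It remains to note that
$4^{\omega(\Delta)}(\log(64\Delta^3))^{11}\ll\Delta^{1/100}$.
\end{proof}

\section{Counting with fixed canonical parts}

The passage from local densities to mean values follows
\cite[Sections~4 and~6]{BdR}.  The modulus is fixed before $X$ tends to
infinity, so no uniformity in $M$ is needed.  Put
\[
 V_r=\vol\{\mathbf t\in\mathbb R_{\geq0}^r:t_1^r+\cdots+t_r^r\leq1\}
 =\Gamma(1+1/r)^r.
\]

\begin{proposition}\label{prop:mean}
For every $r\geq2$ and every class $a\pmod M$, the limit defining
$\mu_r(a,M)$ exists, and
\[
 \mu_r(a,M)=V_r\sum_{\bd\in\C_r^r}\Delta^{-1/r}\rho(\bd;a,M).
\]
\end{proposition}

\begin{proof}
Let $N_{\bd}(X)$ count the $\bx\in\N^r$ with $F_{\bd}(\bx)\leq X$ and
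$F_{\bd}(\bx)\equiv a\pmod M$.  By the uniqueness of the decomposition
$m=dx^r$, the sum in the definition of $\mu_r(a,M)$ equals
$\sum_{\bd}N_{\bd}(X)$.

Fix $\bd$.  The inequality $F_{\bd}(\bx)\leq X$ cuts out of the positive
orthant a dilate of a fixed convex body, of volume $V_rX\Delta^{-1/r}$.
Each coset of $M\Z^r$ in $\Z^r$ has asymptotically
$M^{-r}V_rX\Delta^{-1/r}$ points in this region, and
$M^{r-1}\rho(\bd;a,M)$ of the cosets satisfy the congruence.  Thus
\[
 \frac MXN_{\bd}(X)\longrightarrow V_r\Delta^{-1/r}\rho(\bd;a,M).
\]
For all $X$, the bounds $1\leq x_i\leq(X/d_i)^{1/r}$ give
$N_{\bd}(X)\leq X\Delta^{-1/r}$.  In view of \eqref{eq:euler}, we may sum
over $\bd$ by dominated convergence.
\end{proof}

\section{Proof of the main theorem}

We start by constructing the set $Q$.  The Legendre symbols $(c/q)$ cannot
all be negative at a single prime $q$, but they can all be slightly
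negative on average.  The truncation in the proof is a form of the familiar
duality for $\Lambda(4)$ sets; see Rudin \cite{Rudin}.

\begin{lemma}\label{lem:primes}
Let $y$ be sufficiently large, put $T=y^{3/4}$, and let $Y\geq y$.  There
is a finite set $Q$ of primes $q>Y$ with $q\equiv3\pmod4$ such that
$\sum_{q\in Q}1/q\leq T+1$ and, for squarefree $c$,
\[
 \sum_{q\in Q}\frac1q\leg cq\leq
 \begin{cases}
  1-y^{1/20}&\text{if }1<c\leq y,\\
  1&\text{if }y<c\leq Y.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of functions $\xi$ from the primes up to $Y$ to
$\{\pm1\}$, each extended multiplicatively to the squarefree $c\leq Y$.
Write $\E$ for the average over $\Omega$.  The functions $\xi\mapsto\xi(c)$
are orthonormal.  Put
\[
 Z(\xi)=\sum_{\substack{1<c\leq y\\ c\text{ squarefree}}}\xi(c).
\]
Then $\E Z^4$ is at most the number of solutions of $c_1c_2c_3c_4=n^2$ in
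positive integers with all $c_i\leq y$.  Here $n\leq y^2$, so the divisor
bound gives $\E Z^4\ll y^{2+1/40}$.

Let $\eta=y^{-7/10}$, so that $T\eta=y^{1/20}$, and consider the
non-negative weight
\[
 w=\max(1-\eta Z,0)=1-\eta Z+g,\qquad g=\max(\eta Z-1,0).
\]
Since $0\leq g\leq(\eta Z)^4$, we have
\[
 T\,\E g\ll y^{3/4-14/5+2+1/40}=y^{-1/40},
\]
and so $T\,\E g\leq1/2$ for large $y$.  By orthonormality, every squarefree
$c\leq Y$ satisfies
\begin{equation}\label{eq:weight}
 T\,\E\bigl(w(\xi)\xi(c)\bigr)
 \leq T\,\mathbf1_{c=1}-y^{1/20}\,\mathbf1_{1<c\leq y}+\frac12.
\end{equation}

Fix $\xi\in\Omega$.  By quadratic reciprocity and the Chinese remainder
theorem, there is a reduced class modulo $8\prod_{2<p\leq Y}p$ in which
every prime $q$ satisfies
\[
 q\equiv3\pmod4,\qquad \leg pq=\xi(p)\quad\text{for all primes }p\leq Y.
\]
Such primes exceed $Y$.  Their reciprocals tend to zero and, by Dirichlet's
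theorem, have divergent sum.  As $w(\xi)\geq0$, some finite set $Q_\xi$ of
them, possibly empty, satisfies
\[
 \Bigl|\sum_{q\in Q_\xi}\frac1q-\frac{Tw(\xi)}{\#\Omega}\Bigr|
 \leq\frac1{2\,\#\Omega}.
\]
The sets $Q_\xi$ are disjoint; let $Q$ be their union.  Then
$\sum_{q\in Q}(c/q)/q$ differs from the left side of \eqref{eq:weight} by
at most $1/2$.  This gives all the assertions, the first being the case
$c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y$ be large, put
\[
 T=y^{3/4},\qquad Y=e^{100T},
\]
and take $Q$ from Lemma~\ref{lem:primes}.  Define
\[
 P=\prod_{2<p\leq Y}p\prod_{q\in Q}q,\qquad a=8P,\qquad M=16P^2.
\]
Every $n\equiv a\pmod M$ satisfies $n\equiv8\pmod{16}$ and $p\Vert n$ for
all $p\mid P$.  We shall prove that
\begin{equation}\label{eq:goal}
 \mu_4(a,M)\ll y^{-1/50},
\end{equation}
which is enough.

Write $\rho(\bd)=\rho(\bd;a,M)$.  The factor at $2$ is trivially at most
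$16$, so
\begin{equation}\label{eq:factor}
 \rho(\bd)\leq16\prod_{2<p\leq Y}\rho_p(\bd)\prod_{q\in Q}\rho_q(\bd).
\end{equation}
By Proposition~\ref{prop:mean}, we have to estimate
$\sum_{\bd}\Delta^{-1/4}\rho(\bd)$.  We divide the vectors $\bd\in\C^4$
into five classes.

\smallskip
\emph{(i) $\Delta>Y$.}
Apply Lemma~\ref{lem:local} to each factor in \eqref{eq:factor}.  We use
$\rho_p\leq4$ at the primes dividing $\Delta$.  At the other primes we use
\eqref{eq:exp}, noting that $|t_q|=1$ for $q\in Q$.  This gives
\[
 \rho(\bd)\ll4^{\omega(\Delta)}
 \exp\Bigl(21\sum_{p\leq Y}\frac1p+\sum_{q\in Q}\frac1q\Bigr)
 \ll\Delta^{1/100}T^{21}e^T.
\]
By \eqref{eq:tail}, this class contributes
\[
 \ll T^{21}e^TY^{-1/50}=T^{21}e^{-T}.
\]

\smallskip
\emph{(ii) $\Delta\leq Y$ and $c(\bd)=1$.}
Every odd prime factor of $\Delta$ divides $P$.  If $\rho(\bd)$ were
positive, there would be an $\bx\in\N^4$ with
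$F_{\bd}(\bx)\equiv a\pmod M$, contrary to Lemma~\ref{lem:reciprocity}.
This class contributes nothing.

\smallskip
In the three remaining classes $1<c\leq\Delta\leq Y$.  No prime $q\in Q$
divides $\Delta$, and $t_q(\bd)=(c/q)$.  Combining \eqref{eq:factor} with
\eqref{eq:exp} and Proposition~\ref{prop:small}, we find that
\begin{equation}\label{eq:master}
 \Delta^{-1/4}\rho(\bd)\ll\Delta^{-6/25}\,T^{b(\bd)}
 \exp\Bigl(\sum_{q\in Q}\frac1q\leg cq\Bigr).
\end{equation}

\smallskip
\emph{(iii) $\Delta\leq Y$ and $1<c(\bd)\leq y$.}
By Lemma~\ref{lem:primes}, the exponential in \eqref{eq:master} is
$O(\exp(-y^{1/20}))$.  Using $b\leq6$ and \eqref{eq:tail} with $z=1$, we
obtain a contribution
\[
 \ll T^6\exp(-y^{1/20}).
\]

\smallskip
\emph{(iv) $\Delta\leq Y$, $c(\bd)>y$ and $b(\bd)=0$.}
By Lemma~\ref{lem:primes}, the exponential is $O(1)$.  Since
$\Delta\geq c>y$, the contribution is $O(y^{-1/50})$ by \eqref{eq:tail}.

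\smallskip
\emph{(v) $\Delta\leq Y$, $c(\bd)>y$ and $b(\bd)\geq1$.}
The exponential is again $O(1)$.  Both parts of Lemma~\ref{lem:special}
apply, and the contribution is
\[
 \ll T^2y^{-8/5}=y^{-1/10}.
\]

\smallskip
Each of the five contributions is $O(y^{-1/50})$.  This proves
\eqref{eq:goal}.  The statement about relative density follows, since
$R_4(n)\geq1$ for every $n$ in the sumset.
\end{proof}

\section{The limits of the counting argument}

It remains to prove Theorem~\ref{thm:limit}.  Under its hypotheses the
product of the local densities converges absolutely, and a single
well-chosen form keeps the mean away from zero.

We use the following estimate \cite{Weil}; see also
\cite[Chapter~8, \S7]{IR}.  Let $N$ be the number of solutions in $\Fp^s$
of $d_1x_1^r+\cdots+d_sx_s^r=a$, where $p\nmid d_1\cdots d_s$.  Then
\begin{equation}\label{eq:weil}
 |N-p^{s-1}|\leq
 \begin{cases}
  r^sp^{s/2}&\text{if }p\mid a,\\
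  r^sp^{(s-1)/2}&\text{if }p\nmid a.
 \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Put
\[
 p_0=16r^{2r},\qquad \gamma_p=2v_p(r)+1,\qquad
 K=\prod_{p\leq p_0}p^{\gamma_p}.
\]
Choose an integer $z$ such that, for each $p\leq p_0$, we have
$z\equiv1\pmod p$ if $p\mid a$, and $z\equiv0\pmod p$ otherwise.  Then
$a-z^r$ is coprime to $K$.  Let $\ell$ be the least prime congruent to
$a-z^r$ modulo $K$.  We have $\ell>p_0$, and $\ell\ll_r1$ because $K$
depends only on $r$.  Take
\[
 \bd=(\ell^{r+1},1,\ldots,1)\in\C_r^r.
\]
We bound $\rho(\bd;a,p^j)$ from below for each $p^j\Vert M$.

Let $p\leq p_0$.  The vector $(\ell^{-1},z,0,\ldots,0)$ solves
$F_{\bd}(\bx)\equiv a\pmod{p^{\gamma_p}}$, and at this point
$\partial F_{\bd}/\partial x_1$ has valuation $v_p(r)$.  By Hensel's lemma,
any $(x_2,\ldots,x_r)\in\Z_p^{r-1}$ congruent to $(z,0,\ldots,0)$ modulo
$p^{\gamma_p}$ extends to a solution of $F_{\bd}(\bx)=a$ in $\Z_p^r$.
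Hence
\[
 \rho(\bd;a,p^j)\geq p^{-\gamma_p(r-1)}.
\]

For $p>p_0$ we combine Lemma~\ref{lem:lift} with \eqref{eq:weil} and the
inequality $N^*\geq N-1$.  If $p=\ell$, then $s=r-1\geq3$, and so
\[
 \rho(\bd;a,p^j)\geq1-2r^rp^{-1/2}\geq\frac12.
\]
If $p\neq\ell$, then $s=r$.  By hypothesis, either $r\geq5$, or $r=4$ and
$p\nmid a$.  In both cases
\[
 \rho(\bd;a,p^j)\geq1-2r^rp^{-3/2}.
\]

Keeping only the term $\bd$ in Proposition~\ref{prop:mean}, we conclude
that
\[
 \mu_r(a,M)\geq\frac12V_r\,\ell^{-1-1/r}K^{1-r}
 \prod_{p>p_0}\bigl(1-2r^rp^{-3/2}\bigr)\gg_r1.\qedhere
\]
\end{proof}

Theorem~\ref{thm:limit} concerns representations counted with multiplicity.
It does not suggest that the first question of Erd\H{o}s has a negative
answer for $r\geq5$.  It shows that, from $r=5$ on, congruence conditions
can no longer make the mean number of representations arbitrarily small.

\end{document}
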